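\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Contact Diffeomorphisms]{Contact Diffeomorphisms of Folland-Stein Class:
the Sharp Range of Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\n{\eta}
\newcommand\s{\sigma}
\newcommand\dH{d_H}
\newcommand\Wk[1]{\Gamma^{#1}}
\newcommand\cdiff[1]{\mathcal{D}_{cont}^{#1}(M)}
\newcommand\cloc[1]{\mathcal{L}_{cont}^{#1}(M)}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cO{\mathcal{O}}
\newcommand\Lp[1]{\|#1\|_{L^p}}
\newcommand\Li[1]{\|#1\|_{L^\infty}}
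\newcommand\dist{\operatorname{dist}}
\newcommand\id{\mathrm{id}}

\begin{document}

\begin{abstract}
Bland and Duchamp proved that the contact diffeomorphisms of Folland-Stein
class $\Gamma^s$ of a compact contact manifold $M^{2n+1}$ form a topological
group and a smooth Hilbert manifold for integers $s\ge 2n+4$. It is shown
here that this holds for every real $s>n+2$, and that composition is
discontinuous for $n+1<s\le n+2$. The charts are given by a generating
function in terms of which the contact condition is linear. The group is
identified with the set of all bijective contact maps of class $\Gamma^s$
having invertible horizontal derivative. The manifold structure is also
obtained for the anisotropic Besov spaces built on $L^p$ and for the
anisotropic H\"older spaces.
\end{abstract}

\maketitle

\section{Introduction}

The operators of CR geometry count a derivative transverse to the contact
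distribution as two derivatives along it. The function spaces $\Wk{s}$ of
Folland and Stein \cite{FS} are built on the same count, and smooth contact
diffeomorphisms preserve them. Since contact diffeomorphisms also form the
gauge group in the deformation theory of CR structures, one would like to
complete the group in the $\Wk{s}$-norm and to use the inverse function
theorem on the result. The obstacle is a loss of derivatives. A contact
vector field of class $\Wk{s}$ has a generating function of class $\Wk{s+1}$,
and it is not clear which function attached to a contact \emph{map} should be
smoother than the map itself.

In ordinary Sobolev spaces the contact group is not a submanifold of the
diffeomorphism group, and Omori \cite{O} obtained a manifold by keeping track
of the conformal factor; see Ebin and Preston \cite{EP}. Cheng and Lee
\cite{CL} used Nash-Moser theory to construct a slice for the action on CR
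structures. Parameterizations in Folland-Stein spaces were found by Bland
\cite{B} for the three-sphere, and by Biquard \cite{Bi} in the presence of a
free transverse circle action. The general case is due to Bland and Duchamp
\cite{BD1}. Using the Hodge theory of the Rumin complex, they showed that for
integers $s\ge 2n+4$ the closure of the smooth contact group of $M^{2n+1}$ in
the space of $\Wk{s}$-diffeomorphisms is a topological group and a smooth
Hilbert manifold. They applied this in \cite{BD2} to normal forms for CR
structures. We know of no later improvement of their range of exponents.

In this paper we determine the exact range. We show that the $\Wk{s}$ contact
diffeomorphisms form a topological group and a smooth Hilbert manifold,
modelled on $\Wk{s+1}(M)$, for every real number $s>n+2$
(Theorem~\ref{thm:main}). For $n+1<s\le n+2$, where maps of class $\Wk{s}$
are still continuous, composition is discontinuous even on smooth contact
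diffeomorphisms (Theorem~\ref{thm:sharp}). Thus the smallest admissible
integer is $n+3$ rather than $2n+4$. The Sobolev lemma gives $C^1$ maps only
for $s>n+3$, so the range includes exponents at which the classical inverse
function theorem is not available on $M$. We also show that nothing is missed
by taking a closure: every bijective contact map of class $\Wk{s}$ with
invertible horizontal derivative is a $\Wk{s}$-limit of smooth contact
diffeomorphisms. The same proofs apply to the anisotropic Besov spaces built
on $L^p$, $p<\infty$, with threshold $1+(2n+2)/p$, which is sharp for $p>1$.
They also give a Banach manifold structure on the group of contact
diffeomorphisms of Folland-Stein H\"older class $\Gamma^{k,\alpha}$, for every
$k\ge1$ and $0<\alpha<1$.

Our charts do not use the Rumin complex. We join a map $F$ to a nearby smooth
map by the polygonal path through its successive Littlewood-Paley
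approximations, and we let $g(F)$ be the integral of the contact form $\n$
along this path. Cartan's formula gives an identity
\[
   F^*\n|_H=\dH g(F)+\beta(F)\,,
\]
where $H$ is the contact distribution and $\dH$ is the horizontal derivative.
Both $g(F)$ and $\beta(F)$ have the full regularity $\Wk{s}$, and we prove
that they form a coordinate system on the space of \emph{all} maps near a
given contact map. In these coordinates the contact condition is the linear
equation $\dH g+\beta=0$, which forces $g\in\Wk{s+1}$.

Several of our tools are borrowed. Paraproducts are due to Bony \cite{Bo},
and the telescoping treatment of nonlinear functions to Meyer \cite{Me}. The
idea that they can remove a loss of derivatives appears in H\"ormander
\cite{Ho} and in Alazard and Shao \cite{AS}. The material of
Section~\ref{sec:analysis} is standard in substance (compare
\cite{BG,CRT,CKP}); we prove it because we need constants that are uniform in
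a scale parameter. The induction used for composition follows Ebin \cite{E}
and \cite{BD1}, and our threshold is the analogue of the condition
$s>1+\frac12\dim M$ for the full diffeomorphism group \cite{IKT}. A smoothing
theorem for $C^1$ contact diffeomorphisms, based on local generating
functions, is given by Gong and Hu \cite[Proposition~3.6]{GH}.

Section~\ref{sec:analysis} sets up the function spaces and the estimates for
nonlinear operations. In Section~\ref{sec:group} we treat composition and
inversion, and give the counterexample below the threshold. In
Section~\ref{sec:manifold} we construct the generating function and deduce
the main theorem.

\subsection{Notation}
\label{notation}

We work on a compact, connected manifold $M$ without boundary, of dimension
$2n+1\ge3$, carrying a contact form $\n$. We put $H=\ker\n$ and $Q=2n+2$, and
we integrate with respect to $\n\wedge(d\n)^n$. An exponent
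$1\le p\le\infty$ is fixed and usually suppressed; the Hilbert space theory is
the case $p=2$. We write $a\prec b$ for $a\le Cb$, where $C$ never depends on
the dyadic indices $j,k,J,J'$ or on the functions being estimated.

Embed $M$ in $\R^m$. Let $\Pi(x)$ and $\Pi_H(x)$ be the orthogonal
projections of $\R^m$ onto $T_xM$ and $H_x$, and let $\pi$ be the nearest
point projection of a tubular neighbourhood onto $M$. A smooth function
defined near a compact set is tacitly extended when only its values near that
set matter.

The vector fields $X_i=\Pi_He_i$, $1\le i\le m$, span $H$, and
$v=\sum v^iX_i$ for $v\in H$. For $I=(i_1,\dots,i_t)$ we put
$X_I=X_{i_1}\cdots X_{i_t}$ and $|I|=t$. We write $\dist$ for the
Carnot-Carath\'eodory distance, the infimum of the lengths of horizontal
curves joining two points. It induces the usual topology. For a scalar or
vector valued function $u$ we set
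\[
   \dH u=du|_H\,,\qquad u^{(1)}=(u,X_1u,\dots,X_mu)\,,
\]
and $C^1_H$ denotes the completion of the smooth functions in the norm
$\Li{u^{(1)}}$. We regard $H^*$ as a subbundle of $M\times\R^m$ by means of
$\beta\mapsto(\beta(X_1),\dots,\beta(X_m))$. Sections of a subbundle of a
trivial bundle are normed as vector valued functions.

\section{Dyadic analysis on contact manifolds}
\label{sec:analysis}

We define the Folland-Stein spaces of real order by the spectral theory of a
sub-Laplacian. We then introduce a class of multipliers that accounts for all
of the nonlinear operations in the paper.

\subsection{The function spaces}

The operator $L=\sum X_i^*X_i$ is self-adjoint and non-negative. It has
discrete spectrum and smooth eigenfunctions, and its kernel consists of the
constants. We use the following three known facts, for $0<t\le1$.
\begin{enumerate}
\item[(H1)] Balls of radius $t$ for $\dist$ have volume comparable to $t^Q$
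\cite{NSW}.
\item[(H2)] For every $I$, the kernel of $X_Ie^{-tL}$ is bounded in absolute
value by $Ct^{-(Q+|I|)/2}\exp(-c\dist(x,y)^2/t)$ \cite{JS}.
\item[(H3)] For $\psi\in C_c^\infty(\R)$, the kernel of $\psi(tL)$ is bounded
in absolute value by $C_\psi t^{-Q/2}(1+\dist(x,y)/\sqrt t)^{-Q-1}$
\cite[Section~3]{CKP}.
\end{enumerate}
The hypotheses of \cite{CKP} (doubling, and the Gaussian bound, H\"older
continuity and Markov property of the heat kernel) follow from (H1), (H2) and
$L1=0$.

\begin{lemma}
\label{lem:bernstein}
Let $\psi\in C_c^\infty(\R)$ and $\psi_j=\psi(4^{-j}L)$, $j\ge0$. Then
\begin{gather*}
 \Lp{X_I\psi_ju}\prec2^{j|I|}\Lp u\,,\qquad
 \Li{X_I\psi_ju}\prec2^{j(|I|+Q/p)}\Lp u\,,\\
 \Lp{\psi_jX_i^*u}\prec2^j\Lp u\,.
\end{gather*}
If $\psi$ vanishes near $0$, then for every integer $N\ge0$,
\[
   \Lp{\psi_ju}\prec2^{-jN}\sum_{|I|\le N}\Lp{X_Iu}\,.
\]
\end{lemma}

\begin{proof}
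Write $\psi(tL)=e^{-tL}\tilde\psi(tL)$ with
$\tilde\psi(\lambda)=e^\lambda\psi(\lambda)$. By (H1), (H3) and Schur's test,
$\tilde\psi(tL)$ is bounded on $L^p$ uniformly in $t$. The first two
estimates now follow from (H2), by Schur's test and H\"older's inequality
respectively. The third is dual to the first. For the last, write
$\psi_j=4^{-jl}\psi'_jL^l$ with $\psi'(\lambda)=\lambda^{-l}\psi(\lambda)$.
This settles the case $N=2l$. If $N=2l-1$, write
$L^l=\sum X_i^*X_iL^{l-1}$ and use the third estimate.
\end{proof}

Fix $\varphi\in C_c^\infty((-4,4))$ with $0\le\varphi\le1$ and $\varphi=1$ on
$[-1,1]$, and put $S_j=\varphi(4^{-j}L)$. These operators have finite rank
and take values in $C^\infty(M)$. For an integer $J\ge0$ let
\[
   P^J_J=S_J\,,\qquad P^J_j=S_j-S_{j-1}\quad(j>J)\,,
\]
and write $P_j=P^0_j$.

\begin{definition}
For $\s>0$, the space $\Wk\s=\Wk\s_p(M)$ consists of the $u\in L^p$ for which
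\[
   \|u\|_{\s,J}=\Big\|\big(2^{j\s}\Lp{P_j^Ju}\big)_{j\ge J}\Big\|_{\ell^p}
\]
is finite. We write $\|u\|_\s=\|u\|_{\s,0}$.
\end{definition}

Different values of $J$ give equivalent Banach norms, though not uniformly in
$J$, and $u=\sum_jP_j^Ju$ in $L^p$. Since $P_j^J=S_{j+1}P_j^J$,
Lemma~\ref{lem:bernstein} gives
\begin{equation}
\label{eq:bernstein}
\begin{split}
 \Lp{X_IP_j^Ju}&\prec2^{j|I|}\Lp{P_j^Ju}\,,\\
 \Li{X_IP_j^Ju}&\prec2^{j(|I|+Q/p-\s)}\|u\|_{\s,J}\,.
\end{split}
\end{equation}

\begin{lemma}
\label{lem:sum}
Let $0<\s<\tau$, and suppose that $\Lp{u_j}\le c_j2^{-j\s}$ for $j\ge J$.
Suppose also that one of the following holds:
\begin{enumerate}
\item[(i)] $\tau$ is an integer and $\Lp{X_Iu_j}\le c_j2^{j(|I|-\s)}$ for
$|I|\le\tau$;
\item[(ii)] $\|u_j\|_\tau\le c_j2^{j(\tau-\s)}$.
\end{enumerate}
Then $\|\sum_{j\ge J}u_j\|_{\s,J}\prec\|(c_j)\|_{\ell^p}$.
\end{lemma}

\begin{proof}
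For $J\le k\le j$ we have $2^{k\s}\Lp{P_k^Ju_j}\prec c_j2^{-(j-k)\s}$. For
$k>j$ we have $2^{k\s}\Lp{P_k^Ju_j}\prec c_j2^{-(k-j)(\tau-\s)}$, by the last
estimate of Lemma~\ref{lem:bernstein} in case (i) and by the definition of
the norm in case (ii). Sum over $j$ and apply Young's inequality for
sequences.
\end{proof}

In particular $\|P_ju\|_\s\prec2^{j\s}\Lp{P_ju}$, and multiplication by a
smooth function is bounded on $\Wk\s$.

\begin{lemma}
\label{lem:basic}
Let $\s>0$ and $u\in L^p$.
\begin{enumerate}
\item[(i)] If $u\in\Wk\s$, then $S_ju\to u$ in $\Wk{\s'}$ for $0<\s'<\s$, and
also in $\Wk\s$ if $p<\infty$.
\item[(ii)] $u\in\Wk{\s+1}$ if and only if $X_iu\in\Wk\s$ for all $i$, and
$\|u\|_{\s+1}$ is comparable to $\Lp u+\sum\|X_iu\|_\s$.
\item[(iii)] If $\s>Q/p$, bounded subsets of $\Wk\s$ are uniformly bounded
and equicontinuous. If $\s>1+Q/p$, then $\Wk\s\subset C^1_H$ continuously.
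\item[(iv)] The Green operator $L^{-1}$, taken to be zero on constants, is
bounded from $\Wk\s$ to $\Wk{\s+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Lemma~\ref{lem:sum} applied to $u-S_ju=\sum_{k>j}P_ku$. The same
lemma, applied to $X_iu=\sum X_iP_ju$, gives one half of (ii). For the other
half, put $\psi(\lambda)=(\varphi(\lambda)-\varphi(4\lambda))/\lambda$, so
that
\[
   P_ku=4^{-k}\sum_i\sum_j\psi_kX_i^*P_j(X_iu)\qquad(k\ge1)\,.
\]
By Lemma~\ref{lem:bernstein} and \eqref{eq:bernstein},
$\Lp{\psi_kX_i^*P_jv}\prec2^k\min(1,2^{(j-k)N})\Lp{P_jv}$ for any fixed $N$.
Take $N>\s$ and apply Young's inequality.

Part (iii) follows by summing the second estimate in \eqref{eq:bernstein}.
For (iv), note that $P_kL^{-1}=4^{-k}\psi_kP_k$ for $k\ge1$, where now
$\psi\in C_c^\infty(\R)$ equals $1/\lambda$ on $[1/4,4]$.
\end{proof}

The $X_i$ and their commutators span $TM$, so every smooth vector field maps
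$\Wk{\s+2}$ to $\Wk\s$. It follows that $\Wk\s\subset C^k$ for $\s>2k+Q/p$,
and that $\bigcap_\s\Wk\s=C^\infty$.

\begin{remark}
\label{rem:classical}
For $p=2$, $\|u\|_\s$ is a Hilbert norm equivalent to
$\|(1+L)^{\s/2}u\|_{L^2}$. For $\s=1$ the square of the latter is
$\|u\|_{L^2}^2+\sum\|X_iu\|_{L^2}^2$. By Lemma~\ref{lem:basic}(i),(ii) and
induction, for every integer $\s\ge1$ the space $\Wk\s_2$ is the completion of
$C^\infty(M)$ in the norm $\sum_{|I|\le\s}\|X_Iu\|_{L^2}$. This is the space
used in \cite{BD1}.

For $p=\infty$ and $0<\alpha<1$, $\Wk\alpha_\infty$ is the space of functions
that are $\alpha$-H\"older for $\dist$. One inclusion follows from the bound
\[
 |P_ju(x)-P_ju(y)|\prec\min(1,2^j\dist(x,y))\Li{P_ju}\,,
\]
and the other from (H3), since $P_j1=0$ for $j\ge1$. By
Lemma~\ref{lem:basic}(ii), $\Wk{k+\alpha}_\infty$ is the Folland-Stein
H\"older space $\Gamma^{k,\alpha}$. For other values of $p$ our spaces are
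Besov spaces of type $B^\s_{p,p}$.
\end{remark}

\subsection{Estimates for nonlinear operations}

Let $\cA_{J,N}$ be the normed space of sequences $a=(a_j)_{j\ge J}$ of smooth
(scalar, vector or matrix valued) functions for which
\[
   |a|_{J,N}=\sup_{j\ge J}\ \max_{|I|\le N}\ 2^{-j|I|}\Li{X_Ia_j}
\]
is finite. To such a sequence we associate the operator
\[
   T^J_au=\sum_{j\ge J}a_jP_j^Ju\,.
\]
A single smooth function $b$ is identified with a constant sequence, and then
$T^J_bu=bu$.

\begin{lemma}
\label{lem:symbols}
{\rm(i)} If $0<\s<N$, then $\|T^J_au\|_{\s,J}\prec|a|_{J,N}\|u\|_{\s,J}$.

{\rm(ii)} If $f$ is a smooth function on $M\times\R^l$, then
$a\mapsto(f(\cdot,a_j))_{j\ge J}$ is a smooth map between the corresponding
spaces $\cA_{J,N}$. This map and each of its derivatives are bounded on every
ball about $0$, by a constant that depends on the radius but not on $J$.
\end{lemma}

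\begin{proof}
Part (i) follows from the Leibniz rule, \eqref{eq:bernstein} and
Lemma~\ref{lem:sum}. For (ii), the Leibniz rule gives
$|ab|_{J,N}\prec|a|_{J,N}|b|_{J,N}$. By the chain rule, $X_If(\cdot,a_j)$ is
a sum of terms, each a derivative of $f$ multiplied by a product
$\prod_\nu X_{I_\nu}a_j$ with $\sum|I_\nu|\le|I|$. So the map is bounded on
balls, uniformly in $J$. Now
\[
  f(x,y+h)=f(x,y)+D_yf(x,y)h+f_2(x,y,h)(h,h)
\]
with $f_2$ smooth. Applying the two bounds just proved to $D_yf$ and $f_2$
shows that the map is differentiable, with derivative given by multiplication
by $(D_yf(\cdot,a_j))_j$. The assertion follows by induction on the order of
the derivative.
\end{proof}

\begin{proposition}
\label{prop:algebra}
Let $\rho>Q/p$.
\begin{enumerate}
\item[(i)] If $0<\s\le\rho$, then $\|uv\|_\s\prec\|u\|_\rho\|v\|_\s$.
\item[(ii)] If $f$ is smooth on $M\times\R^l$, then $u\mapsto f(\cdot,u)$ is
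a smooth map from $\Wk\rho(M,\R^l)$ to $\Wk\rho(M)$, bounded on bounded sets.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an integer $N>\rho$ and put $S_{-1}=0$. By Lemma~\ref{lem:bernstein} with
$p=\infty$, the map $u\mapsto(S_ju)_j$ is bounded from $L^\infty$, and hence
from $\Wk\rho$, to $\cA_{0,N}$. For (i), write
\[
  uv=\sum_jS_ju\cdot P_jv+\sum_jS_{j-1}v\cdot P_ju\,.
\]
Lemma~\ref{lem:symbols}(i) bounds the first sum. For the second,
\eqref{eq:bernstein} gives
\[
 \Li{X_IS_{j-1}v}\prec\sum_{k<j}2^{k(|I|+Q/p-\s)}\|v\|_\s
   \prec2^{j(|I|+\rho-\s)}\|v\|_\s\,,
\]
so Lemma~\ref{lem:sum} applies, with $c_j$ a constant multiple of
$\|v\|_\s2^{j\rho}\Lp{P_ju}$.

For (ii), telescoping $f(\cdot,S_ju)$ gives
$f(\cdot,u)=f(\cdot,0)+T^0_{b(u)}u$, where
\[
   b_j(u)=\int_0^1D_yf(\cdot,S_{j-1}u+tP_ju)\,dt\,.
\]
This is a fixed smooth function of $(x,S_{j-1}u,P_ju)$, so both parts of
Lemma~\ref{lem:symbols} apply and give the result.
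\end{proof}

\begin{lemma}
\label{lem:invert}
Let $E_1$ and $E_2$ be smooth subbundles of trivial bundles over $M$, of
equal rank, and let $\Pi_1$ be the orthogonal projection onto $E_1$. Let $b$
be a smooth matrix valued function that maps $E_1$ into $E_2$, with
$|bw|\ge c|w|$ for $w\in E_1$, where $c>0$. Suppose that
$|b|_{J,N}+|\Pi_1|_{J,N}\le C_0$ and $0<\s<N$. Then
$b:\Wk\s(E_1)\to\Wk\s(E_2)$ is invertible. The norm of its inverse with
respect to $\|\cdot\|_{\s,J}$ has a bound that depends on $c$ and $C_0$ but
not on $J$.
\end{lemma}

\begin{proof}
Put $\kappa=b\Pi_1$. The inverse is multiplication by
$(\kappa^t\kappa+1-\Pi_1)^{-1}\kappa^t$, and
$\kappa^t\kappa+1-\Pi_1\ge\min(c^2,1)$. So the inverse is a smooth function
of the pair $(b,\Pi_1)$, which ranges over a compact set determined by $c$
and $C_0$. Apply Lemma~\ref{lem:symbols}.
\end{proof}

\subsection{The manifold of maps}
\label{sec:maps}

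For $s>Q/p$, let $\Wk s(M,M)$ be the set of $F\in\Wk s(M,\R^m)$ with values
in $M$. Choose $\epsilon_0>0$ so that $\pi$ is smooth on the
$2\epsilon_0$-neighbourhood of $M$, and so that
$(y,w)\mapsto(y,\pi(y+w))$ is a diffeomorphism from
$\{w\in TM:|w|<2\epsilon_0\}$ onto a neighbourhood of the diagonal in
$M\times M$. Write its inverse as $(y,y')\mapsto(y,\zeta(y,y'))$. For a
smooth map $G:M\to M$ put
\[
   \chi_G(Z)=\pi\circ(G+Z)\,,\qquad Z\in\Wk s(G^*TM),\quad\Li Z<\epsilon_0\,.
\]
The inverse of $\chi_G$ is $F\mapsto\zeta(G,F)$, and every $F$ lies in the
image of $\chi_G$ for $G=\pi\circ S_jF$ with $j$ large. By
Proposition~\ref{prop:algebra}(ii), these maps form a smooth atlas; this is
the construction of Palais \cite{Pal}, used also in \cite{BD1}. Both $\chi_G$
and its inverse are given by smooth functions on Euclidean space. Hence a map
into $\Wk s(M,M)$ is smooth exactly when it is smooth into $\Wk s(M,\R^m)$,
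and $\chi_G$ restricts to a chart for $\Wk\s(M,M)$ for every $\s\ge s$.

\section{The group structure on the space of contact diffeomorphisms}
\label{sec:group}

Except in Section~\ref{sec:sharp}, we assume from now on that
\[
     \delta:=s-1-Q/p>0\,.
\]
A map $F\in\Wk s(M,M)$ then has a continuous horizontal derivative
$\dH F:H_x\to T_{F(x)}M$. Let $\cloc s$ be the set of those $F$ for which
$\dH F$ maps $H_x$ isomorphically onto $H_{F(x)}$ for every $x$. Let
$\cdiff s$ be the set of elements of $\cloc s$ that are limits in $C^1_H$ of
smooth contact diffeomorphisms. Both sets carry the topology of
$\Wk s(M,M)$. We shall see in Theorem~\ref{thm:main} that $\cdiff s$ is
simply the set of bijective elements of $\cloc s$.

\subsection{Boundedness of composition}

If $F$ is smooth and $F^*\n=\mu\n$, then
\begin{equation}
\label{eq:jacobian}
  (F^*d\n)|_H=\mu\,d\n|_H\,,\qquad
  F^*(\n\wedge(d\n)^n)=\mu^{n+1}\n\wedge(d\n)^n\,.
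\end{equation}
Thus the horizontal derivative controls the full Jacobian. This observation
replaces the $C^1$ hypothesis of \cite{BD1}.

\begin{lemma}
\label{lem:homeo}
Let $F\in\cdiff s$, and let $F_k$ be smooth contact diffeomorphisms that
converge to $F$ in $C^1_H$. Then $F$ is a homeomorphism,
$F_k^{-1}\to F^{-1}$ in $C^1_H$, and $\dH(F^{-1})=(\dH F)^{-1}\circ F^{-1}$.
Moreover
\[
    \Lp{u\circ F}+\Lp{u\circ F^{-1}}\le C\Lp u\,,
\]
where $C$ depends only on a bound for $\dH F$ and $(\dH F)^{-1}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a strict bound for the norms of $\dH F$ and $(\dH F)^{-1}$.
For large $k$ it also bounds $\dH F_k$ and its inverse. Since $F_k$ and
$F_k^{-1}$ preserve horizontal curves, both are $\Lambda$-Lipschitz for
$\dist$. In the limit,
$\dist(F(x),F(y))\ge\Lambda^{-1}\dist(x,y)$, so $F$ is injective. It is
surjective because it is a uniform limit of surjections of a compact space.
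Next,
\[
  \dist(F_k^{-1}(y),F^{-1}(y))\le\Lambda\dist(y,F_k(F^{-1}(y)))\to0
\]
uniformly in $y$. Therefore $\dH(F_k^{-1})=(\dH F_k)^{-1}\circ F_k^{-1}$ also
converges uniformly, to the stated limit.

By \eqref{eq:jacobian}, the Jacobians of $F_k$ and $F_k^{-1}$ are bounded in
terms of $\Lambda$. Passing to the limit gives
$\int u\circ F^{\pm1}\le C\int u$ for continuous $u\ge0$. So the images of
the volume measure under $F^{\pm1}$ are at most $C$ times that measure, and
the last assertion follows.
\end{proof}

\begin{proposition}
\label{prop:comp}
For $F\in\cdiff s$ and $0<\s\le s$, the operators $u\mapsto u\circ F$ and
$u\mapsto u\circ F^{-1}$ are bounded on $\Wk\s$. Their norms are locally
bounded functions of $F$.
\end{proposition}

\begin{proof}
Let $A$ be the $m\times m$ matrix with columns $X_iF$, which represents
$\dH F\circ\Pi_H$, and put $B=(A^tA+1-\Pi_H)^{-1}A^t$. Then $B(x)$ inverts
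$\dH F$ on $H_{F(x)}$ and vanishes on its orthogonal complement. We have
$A\in\Wk{s-1}$ and $s-1>Q/p$, so $B\in\Wk{s-1}$ by
Proposition~\ref{prop:algebra}(ii). Both norms are locally bounded in $F$, as
are all constants below.

For smooth $u$, the chain rule and Lemma~\ref{lem:homeo} give
\begin{equation}
\label{eq:chain}
\begin{split}
  X_i(u\circ F)&=\sum_lA^l_i\cdot(X_lu)\circ F\,,\\
  X_i(u\circ F^{-1})&=\Big(\sum_lB^l_i\cdot X_lu\Big)\circ F^{-1}.
\end{split}
\end{equation}
These identities persist for $u\in\Wk\s$ with $\s>1$, because
$(S_ju)^{(1)}\to u^{(1)}$ in $L^p$.

Put $u_j=(P_ju)\circ F^{\pm1}$. By Lemma~\ref{lem:homeo}, \eqref{eq:chain}
and \eqref{eq:bernstein}, we have $\Lp{u_j}\prec\Lp{P_ju}$ and
$\Lp{X_iu_j}\prec2^j\Lp{P_ju}$. Lemma~\ref{lem:sum}(i) with $\tau=1$ now
proves the proposition for $0<\s<1$.

Suppose next that $1<\s\le s$ and that the proposition holds for $\s-1$. By
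Proposition~\ref{prop:algebra}(i) with $\rho=s-1$, the right sides of
\eqref{eq:chain} are bounded in $\Wk{\s-1}$ by a constant times $\|u\|_\s$.
By Lemma~\ref{lem:basic}(ii), the proposition holds for $\s$. This covers
every non-integer $\s\le s$.

For $\s=1$, choose $1<\tau<\min(s,2)$. Then
$\|u_j\|_\tau\prec\|P_ju\|_\tau\prec2^{j\tau}\Lp{P_ju}$, and
Lemma~\ref{lem:sum}(ii) applies. The remaining integers follow from the
inductive step.
\end{proof}

\subsection{Continuity of the group operations}

\begin{theorem}
\label{thm:group}
Let $s>1+Q/p$. Then $\cdiff s$ is a group under composition. If $p<\infty$,
it is a topological group, and the map $(u,F)\mapsto u\circ F$ is continuous
from $\Wk\s\times\cdiff s$ to $\Wk\s$ for $0<\s\le s$.
\end{theorem}

\begin{proof}
Let $F,F'\in\cdiff s$. Applying Proposition~\ref{prop:comp} to the components
of $F'$ and of $\id:M\to\R^m$ shows that $F'\circ F$ and $F^{-1}$ are of
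class $\Wk s$. If $F_k$ and $F'_k$ are approximating smooth contact
diffeomorphisms, then $F'_k\circ F_k\to F'\circ F$ in $C^1_H$ by the chain
rule, and $F_k^{-1}\to F^{-1}$ in $C^1_H$ by Lemma~\ref{lem:homeo}. The
horizontal derivatives of the limits are isomorphisms between contact
hyperplanes. Hence both limits lie in $\cdiff s$.

Now let $p<\infty$, and suppose that $F_k\to F$ in $\cdiff s$ and $u_k\to u$
in $\Wk\s$. For any smooth $v$, Proposition~\ref{prop:comp} gives
\[
 \|u_k\circ F_k-u\circ F\|_\s\prec
 \|u_k-v\|_\s+\|v\circ F_k-v\circ F\|_s+\|v-u\|_\s\,.
\]
The middle term tends to zero by Proposition~\ref{prop:algebra}(ii), and
smooth functions are dense in $\Wk\s$. Thus $u_k\circ F_k\to u\circ F$. The
case $\s=s$ gives continuity of multiplication. Finally,
\[
   F_k^{-1}-F^{-1}=\big(F^{-1}\circ F-F^{-1}\circ F_k\big)\circ F_k^{-1}\,.
\]
The expression in parentheses tends to zero in $\Wk s$ by what we have just
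proved. Composition with $F_k^{-1}$ is bounded uniformly in $k$, so
$F_k^{-1}\to F^{-1}$.
\end{proof}

\subsection{Failure of continuity below the threshold}
\label{sec:sharp}

The next construction is a contact version of the logarithmic counterexample
to the critical Sobolev embedding. A large dilation is spread over many
scales, so that its norm becomes small.

\begin{theorem}
\label{thm:sharp}
Let $1<p<\infty$ and $Q/p<s\le1+Q/p$. There are smooth contact
diffeomorphisms $F_\nu$ and $G_\nu$, both converging to the identity in
$\Wk s(M,M)$, such that $G_\nu\circ F_\nu$ does not converge to the identity.
\end{theorem}

\begin{proof}
Choose Darboux coordinates in which $H$ is the kernel of
$dx^{2n+1}-\sum x^{n+i}dx^i$. The dilations
\[
 D_\lambda(x^1,\dots,x^{2n},x^{2n+1})
   =(\lambda x^1,\dots,\lambda x^{2n},\lambda^2x^{2n+1})
\]
are linear contact maps. Let $U_\rho=D_\rho((-1,1)^{2n+1})$. After a dilation
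we may assume that the chart contains the closure of $U_1$. For a
diffeomorphism $F$ supported in $U_1$, let $w_F(x)=F(x)-x$, computed in these
coordinates and extended by zero to $M$. Near the identity, each of $F(x)$
and $w_F(x)$ is a smooth function of $x$ and the other. By
Proposition~\ref{prop:algebra}(ii), $F\to\id$ in $\Wk s(M,M)$ if and only if
$\|w_F\|_s\to0$. If $F$ is supported in $U_\rho$ and $G=D_\lambda$ on
$U_\rho$, then
\begin{equation}
\label{eq:dilate}
    w_{G\circ F}-w_G=D_\lambda w_F\,.
\end{equation}

Cutting off the contact Hamiltonian of the flow $D_{e^t}$, we obtain a
contact flow $\phi^t$, supported in $U_1$, whose generator agrees with that
of $D_{e^t}$ on $U_{1/2}$. For $0<\rho\le1$ put
$\phi^t_\rho=D_\rho\circ\phi^t\circ D_\rho^{-1}$. This map is supported in
$U_\rho$, and for $t\ge0$ it equals $D_{e^t}$ on $U_{e^{-t}\rho/2}$. We have
$w_{\phi^t_\rho}=D_\rho\circ w_{\phi^t}\circ D_\rho^{-1}$. Each $X_i$ is a
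smooth combination of the fields $\partial_l+x^{n+l}\partial_{2n+1}$ and
$\partial_{n+l}$, which are homogeneous of degree one for the dilations.
Hence $|X_Iw_{\phi^t_\rho}|\prec t\rho^{1-|I|}$ for $0\le t\le1$. As $U_\rho$
has volume comparable to $\rho^Q$ and $s\le1+Q/p$,
\begin{equation}
\label{eq:bump}
   \Lp{X_Iw_{\phi^t_\rho}}\prec t\rho^{\,s-|I|}\qquad(0\le t\le1)\,,
\end{equation}
uniformly in $t$ and $\rho$.

Fix integers $l\ge\nu\ge1$ and put $t=\nu/l$. Choose $\rho_i=2^{-j_i}$, with
$0\le j_1<\dots<j_l$, inductively so that
\[
   G^i=\phi^t_{\rho_1}\circ\dots\circ\phi^t_{\rho_i}
\]
equals $D_{e^{it}}$ on $U_{\rho_{i+1}}$ for $i<l$. By \eqref{eq:dilate},
\[
   w_{G^l}=\sum_{i=1}^lD_{e^{(i-1)t}}\,w_{\phi^t_{\rho_i}}\,.
\]
By \eqref{eq:bump} and Lemma~\ref{lem:sum}(i),
$\|w_{G^l}\|_s\le Ce^{2\nu}\nu\,l^{1/p-1}$, with $C$ independent of $\nu$ and
$l$. Since $p>1$, we can choose $l$ so that $G_\nu:=G^l$ satisfies
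$\|w_{G_\nu}\|_s\le1/\nu$. Note that $G_\nu=D_{e^\nu}$ on some $U_\rho$.

For this $\rho$, the maps $\phi^t_\rho$, $t\ge0$, are not equicontinuous:
they fix $0$, and they send $D_{e^{-t}}y$ to $y$ for $y\in U_{\rho/2}$. By
Lemma~\ref{lem:basic}(iii), the continuous function
$t\mapsto\|w_{\phi^t_\rho}\|_s$ is unbounded. It vanishes at $t=0$, so there
is a $t$ for which $F_\nu:=\phi^t_\rho$ satisfies $\|w_{F_\nu}\|_s=e^{-\nu}$.
By \eqref{eq:dilate},
\[
  \|w_{G_\nu\circ F_\nu}\|_s\ge e^\nu\|w_{F_\nu}\|_s-\|w_{G_\nu}\|_s
    \ge1-1/\nu\,.\qedhere
\]
\end{proof}

\section{The manifold structure on the space of contact diffeomorphisms}
\label{sec:manifold}

We return to the assumption $\delta=s-1-Q/p>0$. We first attach to each map a
function and a horizontal one-form, and show that these are coordinates near
any point of $\cloc s$. Both the smooth structure and the approximation by
smooth contact maps are then read off from the coordinates.

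\subsection{A generating function}
\label{sec:generating}

Let $\hat\n$ be a smooth one-form on $\R^m$ that equals $\pi^*\n$ on the
$\epsilon_0$-neighbourhood of $M$. For $\xi=(y,\xi_1,\dots,\xi_m)$, with all
entries in $\R^m$, define a linear map $K(\xi):\R^m\to\R^{1+m}$ by
\[
  K(\xi)w=\big(\hat\n_y(w),\ d\hat\n_y(w,\xi_1),\dots,d\hat\n_y(w,\xi_m)\big)\,.
\]
Let $E=\R\oplus H^*\subset M\times\R^{1+m}$; this bundle has rank $2n+1$. For
any $Y\in C^1_H(M,\R^m)$, the map $K(Y^{(1)}(x))$ takes values in $E_x$.

Fix a smooth map $G:M\to M$ and an integer $J\ge0$. For $Z\in\Wk s(G^*TM)$
and $j\ge J$, put
\[
  z_j=P_j^JZ\,,\qquad Y_j=G+\sum_{J\le k<j}z_k\,,\qquad
  a_j(Z)=\int_0^1K\big(Y_j^{(1)}+tz_j^{(1)}\big)\,dt\,,
\]
and define
\begin{equation}
\label{eq:Phi}
   \Phi(Z)=(g,\beta)=(0,G^*\n|_H)+T^J_{a(Z)}Z\,.
\end{equation}
Thus $g(x)$ is the integral of $\hat\n$ along the polygon with vertices
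$Y_J(x),Y_{J+1}(x),\dots$, which runs from $G(x)$ to $G(x)+Z(x)$.

By \eqref{eq:bernstein},
$\Li{X_Iz_j^{(1)}}\prec2^{j(|I|-\delta)}\|Z\|_{s,J}$. Summing, we find that
for every $N$ and all $J'\ge J$,
\begin{equation}
\label{eq:tail}
  \big|(z_j^{(1)})_{j\ge J'}\big|_{J',N}
  +\big|(Y_j^{(1)}-Y_{J'}^{(1)})_{j\ge J'}\big|_{J',N}
  \prec2^{-J'\delta}\|Z\|_{s,J}\,.
\end{equation}
The constant here does not depend on $G$. In particular
$\Li{Z^{(1)}}\prec2^{-J\delta}\|Z\|_{s,J}$.

\begin{lemma}
\label{lem:cartan}
For every $\s\ge s$, $\Phi$ is a smooth map from $\Wk\s(G^*TM)$ to
$\Wk\s(E)$, with
\begin{equation}
\label{eq:DPhi}
    D\Phi(Z)W=T^J_{a(Z)}W+T^J_{Da(Z)W}Z\,.
\end{equation}
If $\Li Z<\epsilon_0$ and $F=\chi_G(Z)$, then $F^*\n|_H=\dH g+\beta$.
\end{lemma}

\begin{proof}
The matrix $a_j(Z)$ is a fixed smooth function of $(Y_j^{(1)},z_j^{(1)})$. By
\eqref{eq:tail} with $J'=J$ and Lemma~\ref{lem:symbols}(ii), the map
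$Z\mapsto a(Z)$ is smooth from $\Wk s(G^*TM)$ to $\cA_{J,N}$ for every $N$.
The first assertion now follows from Lemma~\ref{lem:symbols}(i).

For smooth maps $Y,z:M\to\R^m$ and a vector field $X$, Cartan's formula reads
\[
  \frac d{dt}\,\hat\n_{Y+tz}\big(X(Y+tz)\big)
   =X\big(\hat\n_{Y+tz}(z)\big)+d\hat\n_{Y+tz}\big(z,X(Y+tz)\big)\,.
\]
Take $Y=Y_j$, $z=z_j$, $X=X_i$ and integrate over $0\le t\le1$. Writing
$a_j(Z)z_j=(g_j,\beta_j)$, we obtain
\[
   Y_{j+1}^*\hat\n|_H-Y_j^*\hat\n|_H=\dH g_j+\beta_j\,.
\]
Now sum over $j\ge J$. The series $\sum(g_j,\beta_j)$ converges in $L^p$, and
$Y_j\to G+Z$ in $C^1_H$. Hence $(G+Z)^*\hat\n|_H=\dH g+\beta$ as
distributions. The left side is $F^*\n|_H$, because $\hat\n=\pi^*\n$ at the
values of $G+Z$.
\end{proof}

\subsection{Coordinates near a contact map}

When $G$ is the identity, $D\Phi(0)W=(\n(W),d\n(W,\cdot)|_H)$ is an
isomorphism of vector bundles, and the inverse function theorem applies at
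once. To reach a contact map $F_0$ that is not smooth, we centre the
construction at a smoothing of $F_0$ at scale $2^{-J}$, and use the norms
$\|\cdot\|_{s,J}$ adapted to that scale.

\begin{proposition}
\label{prop:chart}
Every $F_0\in\cloc s$ has an open neighbourhood $\cO$ in $\Wk s(M,M)$ on
which there is a map $\Theta=(g,\beta):\cO\to\Wk s(E)$, with open image, such
that
\begin{enumerate}
\item[(i)] $F^*\n|_H=\dH g(F)+\beta(F)$ for all $F\in\cO$;
\item[(ii)] for every $\s\ge s$, $\Theta$ restricts to a diffeomorphism from
$\cO\cap\Wk\s(M,M)$ onto $\Theta(\cO)\cap\Wk\s(E)$.
\end{enumerate}
\end{proposition}

We first choose the centre and then prove a regularity statement. In this
subsection constants may depend on $F_0$.

\begin{lemma}
\label{lem:centre}
There are positive constants $c$, $\epsilon_1$ and $R$ such that, for all
sufficiently large $J$, the smooth map $G=\pi\circ S_JF_0$ has the following
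properties.
\begin{enumerate}
\item[(i)] $|G^{(1)}|_{J,N}+|\Pi(G)|_{J,N}\prec1$ for every $N$.
\item[(ii)] $|K(\xi)w|\ge c|w|$ whenever $w\in T_{G(x)}M$ and
$|\xi-G^{(1)}(x)|\le\epsilon_1$.
\item[(iii)] $F_0=\chi_G(Z_0)$ with $\|Z_0\|_{s,J}<R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:bernstein},
\begin{equation}
\label{eq:F0}
 \Li{X_I(S_jF_0)^{(1)}}\prec\sum_{k\le j}2^{k(|I|-\delta)}\prec2^{j|I|}\,.
\end{equation}
Since $G^{(1)}$ and $\Pi(G)$ are smooth functions of $(S_JF_0)^{(1)}$, part
(i) follows from Lemma~\ref{lem:symbols}(ii). We also see that
$G^{(1)}\to F_0^{(1)}$ uniformly as $J\to\infty$.

Suppose that $w\in T_{F_0(x)}M$ and $K(F_0^{(1)}(x))w=0$. Then $\n(w)=0$, and
$d\n(w,\cdot)$ vanishes on $\dH F_0(H_x)=H_{F_0(x)}$. As $d\n$ is
non-degenerate on $H$, we get $w=0$. Part (ii) follows by continuity and the
compactness of $M$.

For (iii), let $f$ be a smooth function on $\R^m\times\R^m$ that equals
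$\zeta(\pi(y),\pi(y'))$ near the diagonal of $M\times M$. For large $J$ we
have $f(S_JF_0,S_JF_0)=0$ and $f(S_JF_0,F_0)=\zeta(G,F_0)=:Z_0$. Telescoping
in the second variable gives
\[
  Z_0=\sum_{j>J}b_jP_jF_0\,,\qquad
  b_j=\int_0^1D_2f(S_JF_0,S_{j-1}F_0+tP_jF_0)\,dt\,.
\]
By \eqref{eq:F0} and Lemma~\ref{lem:symbols}(ii), we have
$\Li{X_Ib_j}\prec2^{j|I|}$ for $j>J$. Lemma~\ref{lem:sum}(i) then gives
$\|Z_0\|_{s,J}\prec\|F_0\|_s$.
\end{proof}

\begin{lemma}
\label{lem:regularity}
Fix $J$ and $G$ as in Lemma~\ref{lem:centre}. Let $Z\in\Wk s(G^*TM)$ satisfy
$\Li{Y_j^{(1)}-G^{(1)}}\le\epsilon_1$ for all $j\ge J$. If
$W\in\Wk s(G^*TM)$ and $T^J_{a(Z)}W\in\Wk\s$ for some $\s>s$, then
$W\in\Wk\s$.
\end{lemma}

\begin{proof}
Fix an integer $N>\s$. In this proof the constants may depend on $Z$ and $J$,
but not on $J'$. For $J'>J$, let $a'=(a_j(Z))_{j\ge J'}$ and
$b=K(Y_{J'}^{(1)})$. The difference
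\[
  T^{J'}_{a'}W-T^J_{a(Z)}W
    =a_{J'}(Z)S_{J'}W-\sum_{j=J}^{J'}a_j(Z)P_j^JW
\]
is smooth, so $T^{J'}_{a'}W\in\Wk\s(E)$.

By \eqref{eq:tail}, $|Y_{J'}^{(1)}|_{J',N}\prec1$. Using \eqref{eq:tail}
again, together with Lemma~\ref{lem:symbols}(ii), we get
\[
    |b|_{J',N}\prec1\,,\qquad|a'-b|_{J',N}\prec2^{-J'\delta}\,.
\]
Let $\tau$ be $s$ or $\s$, and use the norm $\|\cdot\|_{\tau,J'}$. By
Lemmas~\ref{lem:centre}(ii) and~\ref{lem:invert}, the inverse of
$b:\Wk\tau(G^*TM)\to\Wk\tau(E)$ is bounded uniformly in $J'$. By
Lemma~\ref{lem:symbols}(i), the operator $T^{J'}_{a'}-b$ between the same
spaces has norm $\prec2^{-J'\delta}$. So for large $J'$, $T^{J'}_{a'}$ is an
isomorphism for both values of $\tau$. Surjectivity for $\tau=\s$ gives
$W'\in\Wk\s(G^*TM)$ with $T^{J'}_{a'}W'=T^{J'}_{a'}W$, and injectivity for
$\tau=s$ gives $W=W'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chart}]
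Take $J$ large and $G$ as in Lemma~\ref{lem:centre}, fix an integer $N>s$,
and put
\[
    \cB=\{Z\in\Wk s(G^*TM):\|Z\|_{s,J}<R\}\,.
\]
Since $R$ does not depend on $J$, \eqref{eq:tail} shows that for large $J$
every $Z\in\cB$ satisfies $\Li Z<\epsilon_0$ and the hypothesis of
Lemma~\ref{lem:regularity}. So $\cO=\chi_G(\cB)$ is an open set containing
$F_0$. We put $\Theta=\Phi\circ\chi_G^{-1}$. Then (i) is contained in
Lemma~\ref{lem:cartan}.

The sequence $a(0)$ is constant, equal to $K_0=K(G^{(1)})$. By
\eqref{eq:tail} and Lemmas~\ref{lem:centre}(i) and~\ref{lem:symbols}(ii), we
have, for $Z\in\cB$,
\[
  |a(Z)-K_0|_{J,N}\prec2^{-J\delta}\,,\qquad
  |Da(Z)W|_{J,N}\prec2^{-J\delta}\|W\|_{s,J}\,.
\]
Substituting in \eqref{eq:DPhi} and using Lemma~\ref{lem:symbols}(i) gives
\[
   \|D\Phi(Z)W-K_0W\|_{s,J}\prec2^{-J\delta}\|W\|_{s,J}\,.
\]
On the other hand, by Lemmas~\ref{lem:centre} and~\ref{lem:invert}, the
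inverse of $K_0:\Wk s(G^*TM)\to\Wk s(E)$ is bounded uniformly in $J$. We now
fix $J$ so large that $K_0^{-1}D\Phi(Z)$ is within $1/2$ of the identity for
all $Z\in\cB$. Then $\Phi$ is a local diffeomorphism on $\cB$, and it is
injective there because $\cB$ is convex. This proves that $\Theta(\cO)$ is
open and that (ii) holds for $\s=s$.

Let $\s>s$. If $Z\in\cB$ and $\Phi(Z)\in\Wk\s$, then $Z\in\Wk\s$ by
\eqref{eq:Phi} and Lemma~\ref{lem:regularity} with $W=Z$. So $\Phi$ is a
smooth bijection from $\cB\cap\Wk\s$ to $\Phi(\cB)\cap\Wk\s$. It remains to
check that $D\Phi(Z)$ is bijective on $\Wk\s$ for $Z\in\cB\cap\Wk\s$.
Injectivity is inherited from $\Wk s$. Given $V\in\Wk\s(E)$, solve
$D\Phi(Z)W=V$ with $W\in\Wk s$. The sequence $Da(Z)W$ lies in $\cA_{J,N'}$
for every $N'$, and $Z\in\Wk\s$. Hence
\[
     T^J_{a(Z)}W=V-T^J_{Da(Z)W}Z\in\Wk\s\,,
\]
and $W\in\Wk\s$ by Lemma~\ref{lem:regularity}.
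\end{proof}

\subsection{The smooth structure}

We can now prove our main result.

\begin{theorem}
\label{thm:main}
Let $1\le p\le\infty$, and let $s>1+(2n+2)/p$ be real.
\begin{enumerate}
\item[(i)] $\cdiff s$ is the set of all bijective maps in $\cloc s$. If
$p<\infty$, the smooth contact diffeomorphisms are dense in it.
\item[(ii)] $\cdiff s$ is a smooth split submanifold of $\Wk s(M,M)$,
modelled on $\Wk{s+1}(M)$. It has an atlas whose charts restrict to an atlas
for $\cdiff\s$, for every $\s\ge s$.
\item[(iii)] $\cdiff s$ is a group whose right translations are smooth. If
$p<\infty$, it is a topological group.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with $\cloc s$. For $\s\ge s$, consider the closed subspace
\[
   \mathcal V^\s=\{(g,\beta)\in\Wk\s(E):\dH g+\beta=0\}\,.
\]
By Lemma~\ref{lem:basic}(ii), the map $h\mapsto(h,-\dH h)$ is an isomorphism
from $\Wk{\s+1}(M)$ onto $\mathcal V^\s$. It has the left inverse
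\[
   (g,\beta)\mapsto\bar g-L^{-1}\sum_iX_i^*\big(\beta(X_i)\big)\,,
\]
where $\bar g$ is the mean value of $g$. This is bounded from $\Wk\s(E)$ to
$\Wk{\s+1}(M)$ by Lemma~\ref{lem:basic}(ii),(iv). So $\mathcal V^\s$ is
complemented.

Let $F_0\in\cloc s$, and take $\cO$ and $\Theta$ from
Proposition~\ref{prop:chart}. Shrink $\cO$ so that $\dH F$ is everywhere
injective for all $F\in\cO$. A map $F\in\cO$ then belongs to $\cloc s$
exactly when $F^*\n|_H=0$. Therefore
\[
   \Theta(\cO\cap\cloc\s)=\Theta(\cO)\cap\mathcal V^\s\qquad(\s\ge s)\,.
\]
Thus $\cloc\s$ is a split submanifold, and $F\mapsto g(F)\in\Wk{\s+1}(M)$ is
a chart on $\cO\cap\cloc\s$.

Next we approximate $F_0$. If $p<\infty$, put $h=g(F_0)$ and, for large $k$,
\[
    F_k=\Theta^{-1}(S_kh,-\dH S_kh)\,.
\]
By Lemma~\ref{lem:basic}(i), $F_k\to F_0$ in $\Wk s$. By
Proposition~\ref{prop:chart}(ii), $F_k$ is a smooth element of $\cloc s$. If
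$p=\infty$, we do the same with a chart for an exponent $s'\in(1,s)$. Then
$h\in\Wk{s+1}$, and $F_k\to F_0$ in $\Wk{s'}$. In both cases $F_k\to F_0$ in
$C^1_H$.

By \eqref{eq:jacobian}, each $F_k$ is a local diffeomorphism, and hence a
covering map of the compact connected manifold $M$. Uniformly close maps are
homotopic. So if $F_0$ is homotopic to a homeomorphism, then for large $k$
the covering $F_k$ is surjective on fundamental groups, and is therefore a
diffeomorphism. In that case $F_0\in\cdiff s$. This applies in particular
when $F_0$ is bijective, and together with Lemma~\ref{lem:homeo} it proves
(i). It also shows that $\cdiff s$ is open and closed in $\cloc s$, which
proves (ii).

Right translation by $F\in\cdiff s$ is the restriction of the operator
$u\mapsto u\circ F$ on $\Wk s(M,\R^m)$. This is bounded and linear by
Proposition~\ref{prop:comp}, so right translation is smooth. The rest of
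(iii) is Theorem~\ref{thm:group}.
\end{proof}

For $p<\infty$, then, $\cdiff s$ is a half-Lie group in the sense of
\cite{BHM}. For $p=\infty$ the theorem gives the manifold and group
structures in the H\"older classes $\Gamma^{k,\alpha}$, $k\ge1$, but makes no
claim about continuity of the group operations. Taking $p=2$ in
Theorems~\ref{thm:main} and~\ref{thm:sharp} gives the result announced in the
Introduction.

\begin{corollary}
\label{cor:hilbert}
Let $p=2$. For every real $s>n+2$, the group $\cdiff s$ is a topological
group and a smooth Hilbert manifold modelled on $\Wk{s+1}(M)$. For
$n+1<s\le n+2$, no subspace of $\Wk s(M,M)$ containing the smooth contact
diffeomorphisms is a topological group under composition.
\end{corollary}

\begin{remark}
Let $p=2$ and $s>n+3$. Then $\Wk s\subset C^1$, so the elements of $\cdiff s$
are $C^1$ diffeomorphisms. By Theorem~\ref{thm:main}(i), $\cdiff s$ is the
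closure of the smooth contact group in the space of $C^1$ diffeomorphisms of
class $\Wk s$. For integers $s\ge2n+4$ it is therefore the group of
\cite{BD1}. The smooth structures agree, since both are those of a
submanifold of $\Wk s(M,M)$.
\end{remark}

\subsection{Higher differentiability of composition}

Composition becomes differentiable once the outer function has two spare
derivatives. For $k=1$, $p=2$ and integer exponents with $s\ge2n+4$, the
following statement is proved in \cite{BD1}.

\begin{proposition}
Let $p<\infty$, $s>1+Q/p$ and $0<\s\le s$. For every integer $k\ge1$, the map
\[
   \Wk{\s+2k}(M)\times\cdiff s\to\Wk\s(M):(u,F)\mapsto u\circ F
\]
is of class $C^k$.
\end{proposition}

\begin{proof}
Let $h\mapsto F_h$ be the inverse of a chart, defined on a small ball in
$\Wk{s+1}(M)$, and put $\mu(u,h)=u\circ F_h$. If $u$ is smooth, then
$\mu(u,\cdot)$ is smooth by Proposition~\ref{prop:algebra}(ii). For $l\ge1$,
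its $l$-th derivative is a sum of terms
\[
   \big(D^i(u\circ\pi)\big)(F_h)\,
     \big(D_h^{l_1}F_h,\dots,D_h^{l_i}F_h\big)\,,\qquad i\le l\,.
\]
The map $u\mapsto D^i(u\circ\pi)|_M$ is a differential operator of order $i$
on $M$, so it is bounded from $\Wk{\s+2i}$ to $\Wk\s$. By
Propositions~\ref{prop:comp} and~\ref{prop:algebra}(i), on a sufficiently
small ball we have
\begin{equation}
\label{eq:Dmu}
   \|D_h^l\mu(u,h)\|\prec\|u\|_{\s+2k}\qquad(0\le l\le k)\,,
\end{equation}
where the left side is the norm of a multilinear map into $\Wk\s$. Smooth
functions are dense, so $\mu(u,\cdot)$ is $C^k$ and satisfies \eqref{eq:Dmu}
for every $u\in\Wk{\s+2k}$.

It remains to observe that any map $\mu$ which is linear in $u$, is $C^k$ in
$h$ and satisfies \eqref{eq:Dmu} is jointly $C^k$. This is clear for $k=0$.
For $k\ge1$, the partial derivative $D_h\mu$ is jointly $C^{k-1}$ by
induction. The partial derivative $D_u\mu$ is the operator valued map
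$h\mapsto\mu(\cdot,h)$, which is $C^{k-1}$ in the operator norm by Taylor's
formula and \eqref{eq:Dmu}. Hence $\mu$ is $C^k$.
\end{proof}

\end{document}
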